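\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\subhead}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title[Jordan products and fermion representations]
{Jordan Products and the Classification of Fermion Representations
of Affine Krichever--Novikov Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sheinman's theorem that fermion
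representations of an affine Krichever--Novikov algebra are
classified by a holomorphic bundle in general position and an
irreducible representation of a semisimple Lie algebra. The Jordan
triple product reduces the comparison of two representations to that
of the three central diagonals of band matrices.
\end{abstract}

\maketitle

\section{Introduction}

Krichever and Novikov \cite{KN87} attached an analog of an affine
Kac--Moody algebra to a Riemann surface of genus $g$ with two marked
points and a semisimple Lie algebra $\g$. This algebra is only
quasigraded, but that suffices for the semi-infinite wedge
construction \cite{KR}. Using the bases of sections introduced in
\cite{KN00}, Sheinman \cite{Sh} constructed a fermion representation
from a framed bundle $F$ of rank $l$ and degree $gl$ and an
irreducible $l$-dimensional representation $\tau$ of $\g$. His main
theorem \cite[Theorem~3.2]{Sh} states that, in general position, the
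equivalence classes of these representations correspond bijectively
to the pairs $([F],[\tau])$.

The only earlier proof known to us is the original one, to which
\cite{Sh2} also refers. It separates the action of functions from that
of $\g$ by means of the center of $U(\g)$ and reads off structure
constants from certain monomials. It then invokes the theory of
commuting difference operators \cite{KN00} to recover $F$ and ends
with a count of $GL(l)$-orbits. The first of these steps uses a
factorization that holds on sections but not on their exterior
products. The second presupposes that an isomorphism respects the
monomials in question.

The proof below needs none of these steps. An isomorphism of fermion
representations matches certain pairs of band matrices, and these
pairs are closed under the product $YXY$. Next to the vacuum one sees
that the matched matrices agree on the three central diagonals, up to
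a rescaling of the basis. The product $YXY$ moves every other diagonal
toward the center. Hence the modules of sections are isomorphic, and
so are the bundles.

Our main result is Theorem~3.2. The rank $r$ of $F$ need not equal $l$
in the proof, so we keep the two numbers independent, as proposed in
\cite[Conjecture~2.1]{Sh2}. Sheinman's theorem is the case $r=l$.
Three points of its statement have to be made precise.

First, we assume $r,l\ge2$. For $l=1$ the algebra acts by zero, and
the statement is false in positive genus.

Second, \emph{general position} has its usual meaning: the Tyurin
parameters of the framed bundle avoid countably many proper
subvarieties. In \cite{Sh} only one genericity condition is named,
that the determinant of the framing has simple zeros, but this does
not even ensure that the basis is well defined. Our conditions are
(G1)--(G3) in \S2. The first two are needed for the construction
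itself. The third is used only in our proof; a nonvanishing condition
of a similar kind occurs in the theory of commuting difference
operators \cite[\S2.1]{KN03}. We prove that all three are generic. We
make no claim about isomorphisms between two representations that both
violate (G3).

Third, the definition of equivalence in \cite{Sh} composes two maps
without specifying the framing on the intermediate space. We allow any
framing; Remark~3.1 treats the narrower reading. Our Theorem~3.1 also
corrects \cite[Theorem~3.1]{Sh}, which omits diagonal rescalings.

The construction, and the idea of finding $\tau$ at a vacuum monomial,
are Sheinman's. Extracting a Jordan algebra from a Lie algebra that
contains $\mathfrak{sl}_2$ goes back to Tits \cite{Ti}. The passage
from squares to the product $YXY$ is classical \cite{JR}, and the
residue formula in Proposition~2.1 is the duality of \cite{KN87}.

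\section{Krichever--Novikov Bases for Bundles in General Position}

\subhead{(a) The algebras}
Let $\Sigma$ be a compact Riemann surface of genus $g$ with distinct
points $P_\pm$ and local coordinates $z_\pm$ at them. Let $\cA$ be the
coordinate ring of the affine curve
$\Sigma^*=\Sigma\setminus\{P_+,P_-\}$, and let $\g$ be a complex
semisimple Lie algebra. The affine Krichever--Novikov algebra is the
central extension of $\g\otimes\cA$ with cocycle
$(x,y)\res_{P_+}A\,dB$. The action of its central element is
determined by commutators of the operators representing
$\g\otimes\cA$, so only the latter need be considered. We fix integers
$r,l\ge2$.

\subhead{(b) Framed bundles and their bases}
Let $F$ be a holomorphic bundle of rank $r$ and degree $gr$. A
\emph{framing} is a set $\Psi=(\Psi_1,\dots,\Psi_r)$ of holomorphic
sections whose determinant has $gr$ simple zeros, all in $\Sigma^*$.
Let $W$ be the $\cA$-module of meromorphic sections that are
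holomorphic on $\Sigma^*$, and put
\[
W^{m,n}=H^0\bigl(\Sigma,F(-mP_++nP_-)\bigr),\qquad W_n=W^{n,n}.
\]
Let $\xi_n^\pm\colon W_n\to\CC^r$ take a section to its coefficient of
$z_\pm^{\pm n}$ in the frame $\Psi$. Our first condition is
\begin{equation}
W^{n+1,n}=0\quad\text{for all }n\in\ZZ.\tag{G1}
\end{equation}
The bundles occurring in (G1) have Euler characteristic zero, so their
$H^1$ vanishes too. Hence $\dim W^{m,n}=r(n-m+1)$ for $m\le n$, and
the maps $\xi_n^\pm$ are bijective. Comparing orders at $P_+$ and
dimensions, we get
\begin{equation}\label{dec}
W^{m,n}=W_m\oplus\dots\oplus W_n,\qquad W=\bigoplus_{n\in\ZZ}W_n.
\end{equation}

Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of
$\CC^r$. The second condition says that two flags in $W_n$ are
transversal:
\begin{equation}
(\xi_n^+)^{-1}\langle\varepsilon_1,\dots,\varepsilon_j\rangle\cap
(\xi_n^-)^{-1}\langle\varepsilon_{j+1},\dots,\varepsilon_r\rangle=0
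\quad\text{for all }n,j.\tag{G2}
\end{equation}
Then $W_n$ has a unique basis $\psi_{n,0},\dots,\psi_{n,r-1}$ such
that the columns $\xi_n^+\psi_{n,j}$ form an upper unitriangular
matrix and the columns $\xi_n^-\psi_{n,j}$ form a lower triangular
one. This is the \emph{Krichever--Novikov basis}. Note that
$\psi_{0,j}=\Psi_{j+1}$.

A framed bundle satisfying (G1) and (G2) is called \emph{admissible}.
Neither condition can be omitted. Any element of $W^{n+1,n}$ can be
added to $\psi_{n,0}$ without violating the normalization, and (G2) is
the condition for the Gauss decomposition of $\xi_n^-(\xi_n^+)^{-1}$
to exist.

We write $e_a=\psi_{n,j}$, where $a=rn-j-1$ runs over $\ZZ$. For
$A\in\cA$ we put $Ae_b=\sum_aA_{ab}e_a$. By \eqref{dec}, $(A_{ab})$ is
a \emph{band matrix}, that is, it has finitely many nonzero diagonals.

\subhead{(c) General position}
For $g\ge1$, an admissible framed bundle is \emph{in general position}
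if
\begin{equation}
\text{whenever $|a-b|=1$, there is an $A\in\cA$ with $A_{ab}\ne0$.}
\tag{G3}
\end{equation}
For $g=0$ every framed bundle is trivial and admissible, and we regard
it as being in general position. A nonframed bundle is in general
position if it has a framing in general position.

A framed bundle is described by its Tyurin parameters \cite{Ty}, which
are $gr$ distinct points of $\Sigma^*$ and a line in $\CC^r$ for each
of them. In the frame $\Psi$, its sections are the vector functions
with at most simple poles at these points and with residues on these
lines. Thus the framed bundles form an algebraic family over an
irreducible variety $\cT$. We say ``almost all'' for ``all outside a
countable union of proper closed subvarieties''.

\begin{proposition}
Almost all points of $\cT$ are in general position. If one framing of
a bundle is in general position, then almost all of its framings are.
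\end{proposition}

\begin{proof}
Let $g\ge1$. By semicontinuity, (G1) and (G2) consist of countably
many Zariski open conditions, and each $A_{ab}$ is a regular function
on the set where finitely many of them hold. The framings of an
admissible bundle are the bases of $W_0$, so they too form an
irreducible variety. It therefore suffices, given $a,b$ with
$|a-b|=1$, to find one admissible framed bundle and one $A$ with
$A_{ab}\ne0$. Let $m,n$ be such that $e_a\in W_m$ and $e_b\in W_n$.

First take a line bundle $L$ of degree $g$ satisfying (G1), that is,
avoiding countably many translates of the theta divisor. Let $s_k$
span its space $W_k$, and let $\lambda_L(A)$ be the coefficient of
$s_m$ in $As_n$. The bundle
$K_\Sigma\otimes L^{-1}((m+1)P_+-(m-1)P_-)$ has degree $g$, so it has
a section $\sigma\ne0$. By (G1) and Serre duality, the order of
$\sigma$ at $P_+$ is exactly $-m-1$. The differential $s_k\sigma$ is
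regular at $P_+$ for $k>m$, regular at $P_-$ for $k<m$, and has a
simple pole at $P_+$ for $k=m$. After scaling $\sigma$, the residue
theorem therefore gives
\[
\lambda_L(A)=\res_{P_+}As_n\sigma .
\]
Since $\cA$ contains functions of every order at $P_+$, the form
$\lambda_L$ is nonzero and determines $s_n\sigma$. The zeros of $s_n$
in $\Sigma^*$ are among those of $s_n\sigma$, and they determine $L$.
Hence only finitely many $L$ give forms proportional to a given one.

Now let $F=L_1\oplus\dots\oplus L_r$, where the $L_k$ come from
disjoint reduced effective divisors of degree $g$ in $\Sigma^*$.
Choose them so that they satisfy (G1) and $\lambda_{L_1}$ and
$\lambda_{L_2}$ are not proportional. Choose $A$ with
$\lambda_{L_1}(A)=0\ne\lambda_{L_2}(A)$. The block $B\colon W_n\to W_m$
of multiplication by $A$ is then singular and nonzero.

As the framing varies, the flags in (G2) fill a dense open set of
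pairs of flags, so almost all framings are admissible. If $m=n$, then
$A_{ab}$ is an off-diagonal entry of $B$ in a basis that is general up
to scaling. If $m=n\pm1$, then by triangularity $A_{ab}$ is, up to a
nonzero factor, an off-diagonal corner entry of
$\xi_m^\pm B(\xi_n^\pm)^{-1}$; a change of framing conjugates this
matrix arbitrarily. In both cases we have an off-diagonal entry of a
nonscalar operator in a general basis, and such an entry is nonzero.
\end{proof}

\section{Equivalence of Fermion Representations}

Let $(F,\Psi)$ be admissible, and let $\tau$ be an irreducible
representation of $\g$ in $\CC^l$ with standard basis $v_1,\dots,v_l$.
Give $H=W\otimes\CC^l$ the basis
\[
\psi_N=e_a\otimes v_i,\qquad N=la+i-1 .
\]
For $r=l$ this is the numbering of \cite{Sh}. The space $V_F$ has a
basis of monomials $\psi_{N_0}\wedge\psi_{N_1}\wedge\cdots$, where
$N_0<N_1<\cdots$ and $N_k=k+m$ for large $k$. Such a monomial has
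\emph{charge} $m$ and \emph{degree} $\sum_k(N_k-k-m)$. The monomials
of charge $m$ and degree $-k$ span a \emph{homogeneous component},
whose dimension is the number $p(k)$ of partitions of $k$. The
monomials of degree zero are the \emph{vacua}
$\Omega_m=\psi_m\wedge\psi_{m+1}\wedge\cdots$.

Let $\rho(E_{MN})$ be the action of a matrix unit by the Leibniz rule,
with the identity subtracted if $M=N\ge0$. For a band matrix $X$, the
sum $\rho(X)=\sum X_{MN}\rho(E_{MN})$ is finite on each monomial and
preserves charge. Moreover,
$[\rho(X),\rho(Y)]-\rho([X,Y])$ is a scalar \cite[Lecture~4]{KR}. The
\emph{fermion representation} $\pi=\pi(F,\Psi,\tau)$ is defined by
\[
\pi(x\otimes A)=\rho(A\otimes\tau(x)).
\]

We need three consequences of the definition of $\rho$. First, let $D$
be the degree operator and let $d=\diag(N)$. Since $\rho(E_{MN})$
changes the degree by $M-N$,
\begin{equation}\label{degop}
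[D,\rho(X)]=\rho([d,X]).
\end{equation}

Second, let $Z$ preserve each subspace $e_a\otimes\CC^l$ and act on it
by a matrix $Z_a$. Put $\Phi_a=\Omega_{l(a+1)}$ and
$|a,v\rangle=(e_a\otimes v)\wedge\Phi_a$. Then
\begin{equation}\label{block}
\rho(Z)\Phi_a=\zeta_a\Phi_a,\qquad
\rho(Z)|a,v\rangle=|a,(Z_a+\zeta_a)v\rangle,
\end{equation}
where $\zeta_a$ is a finite signed sum of traces of the blocks $Z_b$.

Third, let primes refer to a second set of data. Let $u\colon H\to H'$
be a direct sum of isomorphisms $u_n\colon H_n\to H'_n$, where
$H_n=W_n\otimes\CC^l$ is spanned by the $\psi_N$ with
$rl(n-1)\le N<rln$. For $n\ge0$ and
$w\in\bigwedge\bigl(\bigoplus_{k\le n}H_k\bigr)$, put
\[
\tilde u(w\wedge\Omega_{rln})
=(\det u_1\cdots\det u_n)^{-1}\,(uw)\wedge\Omega'_{rln},
\]
where $u$ is applied to every factor of $w$. The determinants make
these formulas consistent for different $n$. We obtain a bijection
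$\tilde u\colon V_F\to V_{F'}$ with
\begin{equation}\label{nat}
\tilde u\,\rho(X)=\rho(uXu^{-1})\,\tilde u .
\end{equation}
Indeed, on a given vector $X$ can be truncated to finitely many $H_k$.
Then $\rho(X)$ is the derivation defined by $X$ minus the trace of its
corner in $\bigoplus_{k\ge1}H_k$, and $u$ respects both terms.

Taking $u=1$, we identify the representations built from different
admissible framings of $F$; only their gradings and vacua differ.
Taking $u=1\otimes\gamma$ with $\gamma\in GL(l)$, we obtain a map
$\tilde\gamma$, which applies $\gamma$ to every factor of a monomial.
It intertwines the representations built from $\tau$ and
$\gamma\tau\gamma^{-1}$.

\begin{definition}[\cite{Sh}]
A \emph{strong isomorphism} of fermion representations is a bijective
intertwining operator that maps each homogeneous component onto a
homogeneous component and each vacuum to the vacuum of the same
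charge.
\end{definition}

\begin{theorem}
Let $(F,\Psi)$ and $(F',\Psi')$ be admissible, and let at least one of
them be in general position. Then $\pi(F,\Psi,\tau)$ and
$\pi(F',\Psi',\tau')$ are strongly isomorphic if and only if there are
an isomorphism $\varphi\colon F\to F'$ taking each $\Psi_j$ to a
multiple of $\Psi'_j$ and a diagonal matrix $s$ with
$\tau'=s\tau s^{-1}$.
\end{theorem}

\begin{proof}
Suppose $\varphi$ and $s$ exist. Then $\varphi$ preserves the flags in
(G2), so $u=\varphi\otimes s$ takes each $\psi_N$ to a multiple of
$\psi'_N$. By \eqref{nat}, $\tilde u$ is an intertwining operator.
After rescaling on each subspace of fixed charge, it is a strong
isomorphism.

Conversely, let $C$ be a strong isomorphism. It matches the components
of degree zero, and $p(k)$ is strictly increasing for $k\ge1$. Hence
$C$ preserves the degree.

\smallskip
\emph{Step 1. The representation $\tau$.}
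The matrices $\tau(x)$ are traceless. By \eqref{block}, the vectors
$|a,v\rangle$ with fixed $a$ therefore form a $\g$-module isomorphic
to $\tau$. This module is irreducible and contains the vacuum
$|a,v_l\rangle=\Omega_{l(a+1)-1}$, so $C$ maps it onto its primed
counterpart:
\begin{equation}\label{sa}
C|a,v\rangle=|a,s_av\rangle',\qquad \tau'=s_a\tau s_a^{-1}.
\end{equation}
The matrix $s_a$ is diagonal because $|a,v_i\rangle$ has degree $i-l$.
If $g=0$, both framed bundles are trivial and we are done. From now on
let $g\ge1$.

\smallskip
\emph{Step 2. A graded Jordan algebra.}
Let $\fL$ be the set of pairs $(Z,Z')$ of band matrices on $H$ and
$H'$ for which $C\rho(Z)C^{-1}-\rho(Z')$ is a scalar. It is a Lie
algebra, all operations on pairs being componentwise. For a pair
$\bX=(X,X')$ of band matrices on $W$ and $W'$, write
$\bX x=(X\otimes\tau(x),X'\otimes\tau'(x))$, and put
\[
J=\{\bX:\ \bX x\in\fL\text{ for all }x\in\g\}.
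\]
This vector space contains the pair of matrices of each function
$A\in\cA$, and in particular $\mathbf 1=(1,1)$. Since
\[
[\bX x,\bX y]=\bX^2[x,y]\qquad\text{and}\qquad[\g,\g]=\g,
\]
$J$ is closed under squaring. It is therefore closed under
$\bX\circ\bY=\bX\bY+\bY\bX$ and under
\[
\bY\bX\bY=\tfrac12\bigl(\bY\circ(\bY\circ\bX)-\bY^2\circ\bX\bigr).
\]

We claim that $J=\bigoplus_kJ_k$, where $J_k$ consists of the elements
of $J$ supported on the diagonal $a-b=k$. By \eqref{degop}, the pair
$\mathbf d=(d,d)$ normalizes $\fL$. Write
\[
d=\bigl(l\delta+\tfrac{l-1}2\bigr)\otimes1+1\otimes h,\qquad
\delta=\diag(a),\qquad h=\diag\bigl(i-\tfrac{l+1}2\bigr),
\]
and put $\mathbf h=(1\otimes h,1\otimes h)$. By Schur's lemma, $\g$ has
no invariants in $\mathfrak{sl}_l\oplus\mathfrak{sl}_l$, on which it
acts through $\tau$ and $\tau'$. Since $h$ is traceless, complete
reducibility shows that $\mathbf h$ is a sum of commutators
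\[
[\mathbf 1x_1,[\dots,[\mathbf 1x_q,\mathbf h]\dots]],\qquad q\ge1.
\]
Replacing $\mathbf h$ by $\mathbf d$ does not change these
commutators, so they lie in $\fL$. Thus $\mathbf h\in\fL$, and
$\mathbf d-\mathbf h$ normalizes $\fL$. Consequently $J$ is stable
under commutation with $(\delta,\delta)$. This operation multiplies
the $k$th diagonal by $k$, and the claim follows.

\smallskip
\emph{Step 3. Opposite diagonals.} We show that
\begin{equation}\label{opp}
XY=X'Y'\qquad\text{for }\bX\in J_k,\ \bY\in J_{-k}.
\end{equation}
Both sides are diagonal matrices. The pair
$(Z,Z')=[\bX x,\bY y]\in\fL$ is block diagonal, with
\[
Z_a=(XY)_{aa}\,\tau(x)\tau(y)-(YX)_{aa}\,\tau(y)\tau(x).
\]
Apply the relation $C\rho(Z)=(\rho(Z')+\mathrm{const})\,C$ first to
$\Phi_a$ and then to $|a,v\rangle$. By \eqref{block} and \eqref{sa},
the scalar terms cancel and $Z_a=s_a^{-1}Z'_as_a$. This means that
\[
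(XY-X'Y')_{aa}\,\tau(x)\tau(y)=(YX-Y'X')_{aa}\,\tau(y)\tau(x).
\]
As $l\ge2$, some subalgebra $\mathfrak{sl}_2\subset\g$ acts
nontrivially. Let $x$ and $y$ be its raising and lowering elements,
and let $v$ be a highest vector of positive weight. Then
$\tau(x)\tau(y)v\ne0$ and $\tau(y)\tau(x)v=0$, which gives
\eqref{opp}.

\smallskip
\emph{Step 4. All diagonals.}
Taking $\bY=\mathbf 1$ in \eqref{opp}, we get $X=X'$ on $J_0$. For
$\bX\in J_1$ and $\bY\in J_{-1}$, it gives
\[
X_{a+1,a}Y_{a,a+1}=X'_{a+1,a}Y'_{a,a+1}.
\]
By (G3) and the grading of $J$, this bilinear form on
$J_1\times J_{-1}$ is nonzero. Hence none of the four linear factors
vanishes identically, and there is a constant $c_a\ne0$ with
\[
X'_{a+1,a}=c_aX_{a+1,a},\qquad Y'_{a,a+1}=c_a^{-1}Y_{a,a+1}.
\]
Choose $t=\diag(t_a)$ with $t_{a+1}=c_at_a\ne0$, and replace each pair
$(X,X')\in J$ by $(X,t^{-1}X't)$. The grading and the products are
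unaffected, and now $X=X'$ on $J_{-1}$, $J_0$, and $J_1$.

We prove that $X=X'$ on $J_k$ by induction on $|k|$. Let $\bX\in J_k$
with $k\ge2$, and let $\bY\in J_{-1}$. Then $\bY\bX\bY\in J_{k-2}$, so
$Y(X-X')Y=0$, that is,
\[
Y_{a-1,a}\,(X-X')_{ab}\,Y_{b,b+1}=0\qquad\text{for all }a,b.
\]
The outer factors are nonzero linear forms in $\bY$, so
$(X-X')_{ab}=0$. For $k\le-2$, use $J_1$ in place of $J_{-1}$.

\smallskip
\emph{Step 5. The bundle.}
Applied to the matrices of functions, Step~4 says that
$e_a\mapsto t_ae'_a$ is an isomorphism of $\cA$-modules $W\to W'$.
Since $\Sigma^*$ is affine, it comes from an isomorphism
$\varphi\colon F|_{\Sigma^*}\to F'|_{\Sigma^*}$. This isomorphism takes
$\Psi_j=\psi_{0,j-1}$ to a nonzero multiple of $\Psi'_j$. As $\Psi$
and $\Psi'$ are frames near $P_\pm$, it extends to an isomorphism over
$\Sigma$.
\end{proof}

\begin{definition}[cf.\ \cite{Sh}]
The representation $\pi(F,\Psi,\tau)$ is \emph{equivalent} to a
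fermion representation $\pi'$ if they are intertwined by a map
$C\tilde\gamma$, where $\gamma\in GL(l)$ and $C$ is a strong
isomorphism from $\pi(F,\Psi'',\gamma\tau\gamma^{-1})$ to $\pi'$ for
some admissible framing $\Psi''$ of $F$.
\end{definition}

\begin{theorem}
On the fermion representations of framed bundles in general position,
Definition~\textup{3.2} gives an equivalence relation. The map
$\pi(F,\Psi,\tau)\mapsto([F],[\tau])$ identifies its classes with the
pairs consisting of an isomorphism class of nonframed bundles of rank
$r$ and degree $gr$ in general position and an equivalence class of
irreducible $l$-dimensional representations of~$\g$.
\end{theorem}

\begin{proof}
Let $C\tilde\gamma$ be an equivalence from $\pi(F,\Psi,\tau)$ to
$\pi(F',\Psi',\tau')$. Theorem~3.1, applied to $C$, gives $F\cong F'$
and $\tau'\cong\gamma\tau\gamma^{-1}\cong\tau$.

Conversely, let $\varphi\colon F\to F'$ be an isomorphism and let
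$\tau'=\gamma\tau\gamma^{-1}$. Put $\Psi''=\varphi^{-1}\Psi'$.
Theorem~3.1 provides a strong isomorphism $C$ from
$\pi(F,\Psi'',\tau')$ to $\pi(F',\Psi',\tau')$, and $C\tilde\gamma$ is
an equivalence.

Thus two representations are equivalent exactly when their pairs
$([F],[\tau])$ coincide, and this is an equivalence relation. Every
pair occurs by construction.
\end{proof}

\begin{remark}
Let $r=l$. The proof in \cite{Sh} associates $\tilde\gamma$ with the
particular framing $\Psi''=\Psi\gamma^{-1}$. Suppose this choice is
imposed in Definition~3.2, and let $F$ have only scalar automorphisms.
By Theorem~3.1, $\pi(F,\Psi,\tau)$ is then related to
$\pi(F,\Psi,\tau')$ only if $\tau$ and $\tau'$ are conjugate by a
diagonal matrix. So the narrower relation itself does not give the
classification.

The equivalence relation that it generates, however, is that of
Theorem~3.2. Indeed, each step preserves $([F],[\tau])$, and one step
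changes a framing to any other. It remains to conjugate $\tau$ while
keeping $\Psi$ fixed. For a diagonal $s$ and almost all $\gamma$, the
two steps
\[
(\Psi,\tau)\ \to\ (\Psi\gamma^{-1},\,s\gamma\tau\gamma^{-1}s^{-1})
\ \to\ (\Psi,\,\beta\tau\beta^{-1}),\qquad\beta=\gamma^{-1}s\gamma,
\]
stay in general position by Proposition~2.1. These matrices $\beta$
form a set of full measure in $GL(l)$, so every element of $GL(l)$ is
a product of two of them.
\end{remark}

\end{document}
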